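# Non-Gaussian semiparametric estimates on the unit sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of the spectral index $\alpha>2$ from the first $L$ multipoles of one realization of a spherical random field, which is an unknown smooth function of latent isotropic Gaussian fields. We expand the empirical power spectrum in finitely many powers with random coefficients. The Whittle estimator is consistent, but for $\alpha<3$ it converges more slowly than in the Gaussian case. We construct a corrected estimator with rate $L$ for every $\alpha>2$. As its tuning is refined, its asymptotic variance approaches an explicit constant that does not depend on the nonlinearity, and we prove a matching local minimax bound. Lévy-driven linear fields of finite variance are also treated.

## 1. Introduction

This paper is concerned with inference on the spectral index of a non-Gaussian random field on $\mathbb S^2$. We observe a single realization up to multipole $L$, and we let $L\to\infty$. For isotropic Gaussian fields with spectrum $C_l\simeq Gl^{-\alpha}$, $\alpha>2$, Durastanti, Lan and Marinucci [9] showed that a Whittle-type estimator is asymptotically Gaussian with variance $8/L^2$. They left the removal of Gaussianity as an open problem and suggested that the assumption might be crucial. Indeed, Marinucci and Peccati [13] had found that consistency of the empirical spectrum is closely tied to asymptotic Gaussianity of the field.

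Some structure is unavoidable. Multiplying a Gaussian field by an independent Bernoulli variable preserves isotropy and the index, yet erases the data with positive probability. We shall mainly consider fields
$$X(x)=F(x,T(x)),$$
where $T$ is a vector of latent Gaussian fields and $F$ is smooth and unknown. This covers the quadratic ($f_{NL}$), lognormal, chi-squared and multi-field models of Cosmology. The dependence on $x$ allows for smooth masks, gains and foregrounds.

We first show that the inconsistency of the empirical spectrum is carried, to the precision that matters for inference, by finitely many random numbers. These are sky averages of squared derivatives of $F$. We then use this expansion to estimate $\alpha$ at the Gaussian rate $L$, for every $\alpha>2$. The limiting variance on the full sky can be brought arbitrarily close to
$$V(\alpha)=8\prod_{i\ge1:\ i(\alpha-2)<1}\Big(\frac{2}{i(\alpha-2)}-1\Big)^2,\tag{1.1}$$
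and we prove that (1.1) is a local minimax lower bound for the class. Thus an unknown nonlinearity costs nothing when $\alpha\ge3$. Below this threshold the rate is unchanged, but the constant grows: $V(2.5)=72$, $V(2.25)=9800$, and $\log V(\alpha)\sim4\log2/(\alpha-2)$ as $\alpha$ approaches the scale-invariant value 2.

The closest earlier work is by Chan and Wood [7], who studied increment-based estimators for smooth transforms of a Gaussian field on Euclidean lattices. They found random asymptotic variances, and a regime dominated by bias for rough fields; our Theorem 2 is the harmonic counterpart of these findings. To our knowledge, the full expansion, the optimal rate for rough fields and the constant (1.1) are new. Recent fixed-domain limit theory [6, 15, 17] concerns Gaussian signals. Korte-Stapff, Karvonen and Moulines [11] prove consistency for independent non-Gaussian harmonic coefficients, an assumption essentially incompatible with isotropy on the sphere [2].

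Several of our devices have precedents. Fitting extra powers to remove bias goes back at least to Andrews and Sun [1], for the estimator of Robinson [16]. Biases in powers of the roughness exponent are removed in rough volatility models in [8], and local self-normalization is used in [3]. The separation of low and high frequencies follows the idea of Bony's paralinearization [4].

The paper is organized as follows. Section 2 fixes notation and assumptions, and Section 3 presents the expansion. Section 4 deals with the Whittle estimator and Section 5 with the corrected estimator. Section 6 gives the lower bound, Section 7 treats linear fields, and Section 8 lists open questions. The longer proofs are in the Appendix.

## 2. Spherical random fields and angular power spectrum

We write $dx$ for the uniform probability measure on $\mathbb S^2$, $\langle f\rangle=\int f\,dx$, and $\Pi_l$ for the projection onto spherical harmonics of degree $l$. A zonal kernel has the Legendre expansion
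$$f(x\cdot y)=\sum_{l\ge0}(2l+1)f_lP_l(x\cdot y).$$
As an operator it equals $\sum_lf_l\Pi_l$, and $\|f\|_2^2=\sum_l(2l+1)f_l^2$; see [14] for background. Products and powers of zonal functions are pointwise unless they are said to be operator products.

The data are $\Pi_lX$, $l\le L$, and the empirical angular power spectrum is
$$\widehat C_l=\frac{\|\Pi_lX\|_2^2}{2l+1}.$$
Throughout, $\gamma=\alpha-2$, and $\alpha$ is interior to a given interval $[a_1,a_2]\subset(2,\infty)$.

**Condition 1.** The field $T=(T_1,\dots,T_p)$ has independent, centred, isotropic Gaussian components with common covariance $\rho$. For some $G>0$, $\eta>0$ and real $G_i,\kappa$,
$$\rho_l=l^{-\alpha}\Big\{G+\sum_{i\ge1:\ i\gamma<1}G_il^{-i\gamma}+\frac{G\kappa}{l}+O(l^{-1-\eta})\Big\}.$$

**Condition 2.** Condition 1 holds with all $G_i=0$.

Condition 2 is Condition 3 of [9] with a polynomial remainder. The terms $G_i$ are allowed because nonlinear transformations produce them in any case. Under Condition 1, $T$ has Hölder continuous paths [12]. Its harmonic series then converges uniformly almost surely, by the Itô–Nisio theorem.

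**Condition 3.** $X(x)=F(x,T(x))$, where $F=F(x,u)$ belongs to $C^\infty(\mathbb S^2\times\mathbb R^p)$. The function
$$s(x)=|\nabla_uF(x,T(x))|^2$$
satisfies $\langle s\rangle>0$ almost surely.

No growth, monotonicity or moment assumption is made, and $p$ is unknown. If $F$ does not depend on $x$, then $X$ is isotropic. If $F$ is moreover analytic and nonconstant, then $s>0$ almost everywhere, almost surely.

The symbol $\Rightarrow$ denotes stable convergence, that is, convergence in law jointly with any function of the underlying field. The variable $Z$ is standard Gaussian and independent of that field. We set $\|b\|_\varepsilon^2=\int_\varepsilon^1b(t)^2\,2t\,dt$.

## 3. An expansion for the empirical spectrum

Let us start with a heuristic. Put $w=\rho-\rho(1)$. For a polynomial $F(u)$, Gaussian integration by parts gives
$$\mathbb E\,X(x)X(y)=\sum_{j\ge0}w(x\cdot y)^j\sum_{|\lambda|=j}\frac{\mathbb E\{\partial^\lambda F(T(x))\}^2}{\lambda!},$$
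where $\lambda$ is a multi-index. At high frequency there are many increments over which to average, but there is still only one set of values of $T$. This suggests replacing the expectations on the right by sky averages. With $J_0=\lfloor1/\gamma\rfloor+1$, define
$$A_j=\sum_{|\lambda|=j}\frac{\langle\{\partial_u^\lambda F(\cdot,T)\}^2\rangle}{\lambda!},\qquad\overline C_l=\sum_{j=1}^{J_0}A_j\,(w^j)_l.\tag{3.1}$$
Thus $A_1=\langle s\rangle$. By Lemma 6 in the Appendix, after decreasing $\eta$ if necessary,
$$l^\alpha\overline C_l=GA_1+\sum_{i\ge1:\ i\gamma<1}B_il^{-i\gamma}+B_*l^{-1}+O(l^{-1-\eta}),\tag{3.2}$$
with random coefficients that do not depend on $l$.

Fix $0<\varepsilon<1$. Let $b_L$ be functions on $[\varepsilon,1]$ with bounded Lipschitz norms, converging uniformly to $b$, and put
$$Q_L(X)=\frac1{L^2}\sum_{\varepsilon L<l\le L}(2l+1)\,b_L(l/L)\,l^\alpha\,(\widehat C_l-\overline C_l).$$
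We define $Q_L(\psi X)$ in the same way, with $\psi F$ in place of $F$.

**Theorem 1.** *Let Conditions 1 and 3 hold; positivity of $\langle s\rangle$ is not needed here.*

*(a) For smooth functions $\psi_1,\dots,\psi_M$ and real $c_1,\dots,c_M$,*
$$L\sum_mc_mQ_L(\psi_mX)\Rightarrow G\sqrt{2\langle\varphi^2s^2\rangle}\;\|b\|_\varepsilon Z,\qquad\varphi=\sum_mc_m\psi_m^2.$$

*(b) If $F$ has compact support, then $\mathbb E|Q_L(X)|\le C\|b_L\|_{\rm Lip}/L$ for all real $L\ge1$.*

The proof is in the Appendix.

**Remark 1.** For polynomial $F(u)$, the population spectrum of $X$ satisfies $C_l\sim G\,\mathbb E\langle s\rangle\,l^{-\alpha}$, so $\alpha$ is also the spectral index of $X$. Band averages of $\widehat C_l/C_l$ converge to $\langle s\rangle/\mathbb E\langle s\rangle$, which is random in general. This identifies the failure of ergodicity discussed in [13]. To first order it affects the amplitude of the spectrum and not its slope.

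## 4. Asymptotic results: Consistency and mixed Gaussianity

**Definition 1** ([9]). The *spherical Whittle estimator* $\widehat\alpha_L$ minimizes over $[a_1,a_2]$ the function
$$R_L(a)=\log\sum_{l=1}^L(2l+1)l^a\widehat C_l-a\,\frac{\sum_{l=1}^L(2l+1)\log l}{\sum_{l=1}^L(2l+1)}.$$

We write $c(\beta)=\Gamma(1+\beta)/\Gamma(-\beta)$, which is negative for $0<\beta<1$.

**Theorem 2.** *Let Conditions 1 and 3 hold.*

*(a) $\widehat\alpha_L\to_p\alpha$.*

*(b) Under Condition 2, if $\alpha\ge3$ or $F$ is affine in $u$,*
$$L(\widehat\alpha_L-\alpha)\Rightarrow4\kappa+\frac{\sqrt{8\langle s^2\rangle}}{\langle s\rangle}\,Z.$$

*(c) Under Condition 2, if $2<\alpha<3$,*
$$L^\gamma(\widehat\alpha_L-\alpha)\to_p\frac{4\gamma}{(2-\gamma)^2}\,\frac{G\,c(\gamma)}{c(\gamma/2)^2}\,\frac{A_2}{A_1}.$$

*Proof.* Since $T$ is bounded almost surely, we may assume that $F$ has compact support, and work on the event where this modification leaves $X$ unchanged. Theorem 1 then extends to $\varepsilon=0$ for the weights $t^{a-\alpha}(\log t)^m$, $a>\alpha-1$. Indeed, by part (b) the block $2^{-j-1}L<l\le2^{-j}L$ contributes $O(2^{-j\xi}/L)$ in mean, for some $\xi>0$.

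Together with (3.2), this gives
$$R_L'(a)\to_p\frac12-\frac1{2+a-\alpha},\qquad R_L''(a)\to_p\frac1{(2+a-\alpha)^2}.$$
The convergence is uniform near $\alpha$, because the sums $\sum(2l+1)(l/L)^a|\log(l/L)|^m\widehat C_l$ are monotone in $a$. Convexity of $R_L$ yields (a), and
$$\widehat\alpha_L-\alpha=-4R_L'(\alpha)\{1+o_p(1)\}.$$

Take $b_L(t)=\log t+{\rm const}$, with the constant chosen so that $\sum_{l=1}^L(2l+1)b_L(l/L)=0$. Its limit is $b(t)=\log t+1/2$, with $\|b\|_0^2=1/4$. Then
$$\{GA_1+o_p(1)\}R_L'(\alpha)=Q_L(X)+\frac1{L^2}\sum_{l=1}^L(2l+1)b_L(l/L)\,l^\alpha\overline C_l.$$
The constant term of (3.2) cancels. For $0<\beta\le1$, a term $l^{-\beta}$ contributes asymptotically
$$L^{-\beta}\int_0^1b(t)\,t^{-\beta}\,2t\,dt=-\frac{\beta L^{-\beta}}{(2-\beta)^2}.$$
By Lemma 6, $l^\alpha\overline C_l/(GA_1)$ equals $1+\kappa/l+O(l^{-1-\eta})$ in case (b). In case (c) it equals
$$1+\frac{G\,c(\gamma)}{c(\gamma/2)^2}\frac{A_2}{A_1}\,l^{-\gamma}+o(l^{-\gamma}).$$
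Both claims now follow from Theorem 1. ∎

**Remark 2.** Since $\langle s^2\rangle\ge\langle s\rangle^2$, Gaussian confidence intervals are in general too short, even when $\alpha\ge3$ and $\kappa=0$. When $\alpha<3$ and $A_2>0$, their coverage tends to zero.

**Remark 3.** For Gaussian fields, part (b) gives the bias $4\kappa/L$. This differs from the order $\log L/L$ stated in Theorem 2(b) of [9], where $\log l$ is not centred in the mean of the score. It agrees with the simulations in Table 4 of that paper.

## 5. Corrected estimates

Two defects have to be repaired. The bias is removed by making the score orthogonal to the powers in (3.2). The inflated variance is reduced by normalizing the field patch by patch.

For $a\in[a_1,a_2]$, let $\mathcal N_a$ be the space of solutions of
$$(D+1)\prod_{i=0}^{I}\{D+i(a-2)\}f=0,\qquad D=t\frac d{dt},\quad I=\Big\lfloor\frac1{a_1-2}\Big\rfloor.$$
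It is spanned by $t^{-1}$ and the powers $t^{-i(a-2)}$, with $t^{-1}\log t$ added when two exponents coincide. It does not contain $\log t$.

**Definition 2.** Fix $\varepsilon\in(0,1)$, $\theta>0$, and nonzero smooth functions $\psi_1,\dots,\psi_M$ with $\sum_m\psi_m^2=1$. Put $L'=L-\lceil\sqrt L\rceil$, and let the sums over $l$ in (5.1) and (5.2) run over $\varepsilon L'<l\le L'$. Let $\widehat C_l^{(m)}$ be the empirical spectrum of $\psi_m\sum_{n\le L}\Pi_nX$, and set
$$\widehat s_m=\frac{\sum_l(2l+1)\widehat C_l^{(m)}}{\langle\psi_m^2\rangle\sum_l(2l+1)\widehat C_l},\qquad\widetilde C_l=\sum_m\frac{\widehat C_l^{(m)}}{\widehat s_m+\theta}.\tag{5.1}$$
Let $b_{a,L}$ be the residual function in the least-squares fit of $\log t$ by $\mathcal N_a$ at the points $t=l/L'$, with weights $2l+1$. The *corrected estimator* $\widetilde\alpha_L$ is the zero in $[a_1,a_2]$ of
$$\Psi_L(a)=\sum_l(2l+1)\,b_{a,L}(l/L')\,(l/L')^a\,\widetilde C_l\tag{5.2}$$
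that is nearest to $\widehat\alpha_L$. If there is no zero, we put $\widetilde\alpha_L=\widehat\alpha_L$.

Let $b_a$ be the residual of $\log t$ after projection on $\mathcal N_a$ in the norm $\|\cdot\|_\varepsilon$. We also write
$$\bar s_m=\frac{\langle\psi_m^2s\rangle}{\langle\psi_m^2\rangle\langle s\rangle},\qquad\varphi=\sum_m\frac{\psi_m^2}{\bar s_m+\theta},\qquad f_{\rm sky}=\langle\mathbf 1_{\{s>0\}}\rangle.$$

**Theorem 3.** *Let Conditions 1 and 3 hold, with any $\alpha>2$.*

*(a) We have*
$$L(\widetilde\alpha_L-\alpha)\Rightarrow\mathcal V^{1/2}Z,\qquad\mathcal V=\frac{2\langle\varphi^2s^2\rangle}{\langle\varphi s\rangle^2\,\|b_\alpha\|_\varepsilon^2}.$$

*(b) Take $\varepsilon=\theta=1/N$, and let the supports of the $\psi_m$ have diameter at most $e^{-N}$. Then $\mathcal V\to V(\alpha)/f_{\rm sky}$ almost surely as $N\to\infty$.*

*In particular, if $f_{\rm sky}=1$ almost surely, then for every $x>0$,*
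$$\lim_{N\to\infty}\lim_{L\to\infty}\Pr\big\{L|\widetilde\alpha_L-\alpha|\le xV(\widetilde\alpha_L)^{1/2}\big\}=\Pr\{|Z|\le x\}.$$

*Proof.* (a) The unobserved multipoles of $X$ reach degrees $l\le L'$ only through harmonics of $\psi_m$ of degree at least $\sqrt L$. Their effect is smaller than any power of $L$. We may therefore take $\widehat C_l^{(m)}$ to be the empirical spectrum of $\psi_mX$. Since $L'/L\to1$, we write $L$ for $L'$.

By Theorem 1 and (3.2), $\widehat s_m\to_p\bar s_m$. Likewise, the positive measure with masses $L^{\alpha-2}(2l+1)\widetilde C_l$ at the points $l/L$ converges weakly in probability, on $[\varepsilon,1]$, to $G\langle\varphi s\rangle\,t^{-\alpha}\,2t\,dt$.

The basis of $\mathcal N_a$ given by initial conditions at $t=1$ is smooth in $a$, and its Gram matrices converge uniformly to nonsingular limits. Hence $b_{a,L}\to b_a$ together with first derivatives in $(a,t)$. It follows that
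$$L^{\alpha-2}\Psi_L(a)\to_pG\langle\varphi s\rangle\int_\varepsilon^1b_a(t)\,t^{a-\alpha}\,2t\,dt\quad\text{in }C^1[a_1,a_2].$$
Every $b_a$ is orthogonal to constants. So the limit vanishes at $\alpha$, and its derivative there is $G\langle\varphi s\rangle\|b_\alpha\|_\varepsilon^2>0$. Thus, with probability tending to one, $\Psi_L$ has exactly one zero in a small neighbourhood of $\alpha$. By Theorem 2(a), this zero is $\widetilde\alpha_L$.

At $a=\alpha$, the weights annihilate exactly every power displayed in (3.2). Consequently
$$L^{\alpha-1}\Psi_L(\alpha)=\sum_m\frac{LQ_L(\psi_mX)}{\widehat s_m+\theta}+O_p(L^{-\eta}).$$
By Theorem 1(a) and the Cramér–Wold device, the vector $(LQ_L(\psi_mX))_m$ converges stably. The random coefficients can therefore be replaced by their limits, and the mean value theorem gives (a).

(b) Since $s$ is Hölder continuous, $\bar s_m-s/\langle s\rangle=o(\theta)$ uniformly on the support of $\psi_m$. Hence $\varphi s/\langle s\rangle\to\mathbf 1_{\{s>0\}}$ boundedly, and $\langle\varphi^2s^2\rangle/\langle\varphi s\rangle^2\to1/f_{\rm sky}$.

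Let $b^*$ be the residual of $\log t$ after projection, in the norm $\|\cdot\|_0$, on the span of $\{t^{-i\gamma}:i\ge0,\ i\gamma<1\}$. This span is exactly the square-integrable part of $\mathcal N_\alpha$. Clearly $\|b_\alpha\|_\varepsilon\le\|b^*\|_0$. Conversely, as $\varepsilon\to0$ the best approximants remain bounded on $[1/2,1]$, so they have limit points in $\mathcal N_\alpha$. By Fatou's lemma these are square integrable, and $\liminf\|b_\alpha\|_\varepsilon\ge\|b^*\|_0$.

It remains to compute $\|b^*\|_0$. For distinct exponents greater than $-1/2$, Müntz's formula [5, Section 4.2] gives the distance in $L^2([0,1],du)$ from $u^\mu$ to the span of the $u^{\lambda_i}$ as
$$(1+2\mu)^{-1/2}\prod_i\frac{|\mu-\lambda_i|}{1+\mu+\lambda_i}.$$
Take $u=t^2$ and $\lambda_i=-i\gamma/2$, divide by $\mu$, and let $\mu\downarrow0$. We obtain
$$\|b^*\|_0^2=\frac14\prod_{i\ge1:\ i\gamma<1}\Big(\frac{i\gamma}{2-i\gamma}\Big)^2=\frac2{V(\alpha)}.\tag{5.3}$$
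The last assertion of the theorem follows because $V$ is continuous. ∎

**Remark 4.** The unknown $\kappa$ is removed at no cost in the limit, because $t^{-1}$ is not square integrable against $2t\,dt$. Even for Gaussian fields, this avoids the logarithmic loss of the narrow-band estimator in [9].

## 6. A local minimax bound

We now show that (1.1) cannot be improved over the class. The bound already holds for isotropic polynomial models whose latent spectrum satisfies Condition 2. It is therefore caused by the nonlinearity, and not by the terms $G_i$.

**Theorem 4.** *For every $\alpha>2$ there are fields $X_{L,h}=F_{L,h}(T_{L,h})$, defined for each real $h$ and all large $L$, with the following properties. The field $T_{L,h}$ satisfies Condition 2 with index $\alpha+h/L$. The function $F_{L,h}$ is a polynomial of degree at most $\lceil1/\gamma\rceil$, in a number of variables depending on $(L,h)$. Moreover:*

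*(a) The experiments of observing $(\Pi_lX_{L,h})_{l\le L}$ converge to the Gaussian shift experiment $\mathcal N(h,V(\alpha))$. Hence, for any estimators $\check\alpha_L$ and any $x>0$,*
$$\lim_{c\to\infty}\liminf_{L\to\infty}\sup_{|h|\le c}\Pr\nolimits_{L,h}\big\{L|\check\alpha_L-\alpha-h/L|>xV(\alpha)^{1/2}\big\}\ge\Pr\{|Z|>x\}.$$

*(b) For each $h$, under $X_{L,h}$,*
$$L(\widetilde\alpha_L-\alpha-h/L)\to_d\mathcal N\big(0,\,2/\|b_\alpha\|_\varepsilon^2\big).$$
*Thus the corrected estimator attains the bound along this family as $\varepsilon\to0$.*

The proof is in the Appendix. The idea is that a sum of many independent nonlinear terms is almost Gaussian. Nothing is then left in the data to reveal the extra powers except the spectrum itself.

## 7. Linear fields

The other standard departure from Gaussianity keeps the field linear and changes the driving noise. Let $\mathcal M$ be the sum of a white noise $\varsigma W$, $\varsigma>0$, and an independent compensated Poisson sum of jumps $\zeta_i$ at points $x_i$. The intensity of the jumps is $dx\,\nu(d\zeta)$, where $\int\zeta^2\nu(d\zeta)<\infty$. Put
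$$X=\sum_l\rho_l^{1/2}\,\Pi_l\mathcal M,\qquad\mathcal J=\sum_i\zeta_i^2.$$
This field is isotropic, and only its variance is assumed finite.

**Theorem 5.** *If $(\rho_l)$ is as in Condition 2, then for every $\alpha>2$,*
$$L(\widehat\alpha_L-\alpha)\Rightarrow4\kappa+\sqrt8\,\Big\{1-\frac{\mathcal J^2}{(\varsigma^2+\mathcal J)^2}\Big\}^{1/2}Z.$$

*Proof.* Define $Q_L$ with $\overline C_l=(\varsigma^2+\mathcal J)\rho_l$. Then $Q_L$ is the off-diagonal double integral, with respect to $\mathcal M$, of the zonal kernel
$$k_l=L^{-2}\,b_L(l/L)\,l^\alpha\rho_l\,\mathbf 1_{\{\varepsilon L<l\le L\}}.$$
We have $L\|k\|_2\to G\|b\|_\varepsilon$, and the Itô isometry gives the bound of Theorem 1(b). By the same isometry, the jumps smaller than a threshold make a contribution to $LQ_L$ that vanishes in $L^2$ with the threshold, uniformly in $L$. So we may assume there are finitely many jumps. Their compensator drops out because $k_0=0$.

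As in (A.6) below, $\|(1-x\cdot y)k\|_2=O(L^{-3/2})$. Thus $Lk\to0$ in measure, and the products of two distinct jumps contribute $o_p(1/L)$.

Conditionally on the jumps, what remains is a Gaussian quadratic form plus a linear form. The quadratic form has variance $2\varsigma^4\|k\|_2^2$ and operator norm $O(L^{-2})$. The linear form has variance $4\varsigma^2\mathcal J\|k\|_2^2+o_p(L^{-2})$, because its cross terms involve the operator square of $k$, whose $L^2$ norm is $O(L^{-3})$. Therefore
$$LQ_L\Rightarrow G\{2(\varsigma^4+2\varsigma^2\mathcal J)\}^{1/2}\|b\|_\varepsilon Z.$$
Stability holds because the linear form involves only multipoles of $W$ above $\varepsilon L$, and so does the quadratic form. The proof of Theorem 2(b) now applies, with $A_1=\varsigma^2+\mathcal J$. ∎

For linear fields with $\kappa=0$, Gaussian confidence intervals are therefore conservative, in contrast with Remark 2.

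## 8. Conclusions

For the fields considered here, Gaussianity is needed neither for consistent estimation of the spectral index nor for the rate $L$. It does matter for the constant when $\alpha<3$, and very much so near scale invariance.

Some questions remain open. Theorem 3 is pointwise in $F$, and its tuning parameters are refined after $L\to\infty$; a data-driven choice would be useful. The lower bound lets the number of latent fields grow, so a variance smaller than (1.1) may be possible when $p=1$ is known. We have not treated discontinuous transforms, such as indicators of excursion sets, nor sharp masks.

## Appendix

### Products of zonal functions

Decrease $\eta$ so that $\eta<\min(1/2,\gamma)$ and no multiple of $\gamma$ lies in $(1,1+\eta]$. Let $\mathcal B$ be the space of zonal functions $f$ for which $f_l$ is a linear combination of $l^{-\alpha-i\gamma}$ ($i\ge0$, $i\gamma<1$) and $l^{-\alpha-1}$, plus $O(l^{-\alpha-1-\eta})$. Thus $\rho,w\in\mathcal B$.

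Put $z=(1-x\cdot y)/2$. For noninteger $\beta>0$, Rodrigues' formula gives
$$(z^\beta)_l=c(\beta)\,u_l(\beta),\qquad u_l(\beta)=\frac{\Gamma(l-\beta)}{\Gamma(l+\beta+2)}=l^{-2-2\beta}\Big\{1+\frac{\rm const}l+O(l^{-2})\Big\}.\tag{A.1}$$
For integer $\beta$ the coefficients vanish when $l>\beta$.

**Lemma 6.** *(a) If $f\in\mathcal B$ and $n\le l/2$, then*
$$(fP_n)_l=f_l+O(n^2l^{-\alpha-2}+l^{-\alpha-1-\eta}).$$

*(b) The space $\mathcal B$ is an algebra. We have $(w^j)_l=O(l^{-\alpha-1-\eta})$ if $j>J_0$, and also if $j\ge2$ and $\gamma\ge1$. If $\gamma<1$, then $(w^j)_l=O(l^{-2-j\gamma})$ for $j\le J_0$, and*
$$(w^2)_l\sim G^2\,c(\gamma)\,c(\gamma/2)^{-2}\,l^{-2-2\gamma}.$$

*Proof.* (a) Write $P_lP_n=\sum_{l'}\pi(l')P_{l'}$. The weights are squared Clebsch–Gordan coefficients [14], and they form a probability distribution on $|l-n|\le l'\le l+n$. With $\mathsf E$ denoting its mean,
$$(fP_n)_l=\mathsf Ef_{l'}.\tag{A.2}$$
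Differentiating $P_lP_n$ at 1 gives $\mathsf E\,l'(l'+1)=l(l+1)+n(n+1)$. Hence $|\mathsf E(l'-l)|\le n(n+1)/(2l+1)$. By Taylor's formula, $\mathsf E(l')^{-\beta}=l^{-\beta}+O(n^2l^{-\beta-2})$, which proves (a).

(b) Suppose $f,g\in\mathcal B$ satisfy $f_l=O(l^{-\beta})$ and $g_l=O(l^{-\beta'})$, where $\beta,\beta'\in[\alpha,\alpha+1]$ and $\beta+\beta'-2\ge\alpha+1+\eta$. We claim that
$$(fg)_l=f(1)g_l+g(1)f_l+O(l^{-\alpha-1-\eta}).\tag{A.3}$$
Expand $f$ and $g$ in degrees $n$ and $n'$. Only pairs with $n+n'\ge l$ contribute. By the proof of (a), the terms with $n<l/2$ sum to
$$g_l\sum_{n<l/2}(2n+1)f_n+O\Big(\sum_{n<l/2}(1+n)^{1-\beta}\big(n^2l^{-\beta'-2}+l^{-\alpha-1-\eta}\big)\Big),$$
which is $f(1)g_l+O(l^{-\alpha-1-\eta})$. The terms with $n'<l/2$ are symmetric. By (A.2), the remaining terms are bounded by
$$\sup_{n'\ge l/2}|g_{n'}|\sum_{n\ge l/2}(2n+1)|f_n|=O(l^{2-\beta-\beta'}).$$
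This proves (A.3).

If $\gamma>1$, then (A.3) applies to all $f,g\in\mathcal B$, and the assertions follow from $w(1)=0$.

If $\gamma\le1$, then (A.1) shows that $z^{j\gamma/2}\in\mathcal B$ for every $j\ge1$. It also shows that each $f\in\mathcal B$ can be written as
$$f=f(1)+\sum_{j\ge1:\ (j-1)\gamma<1}d_jz^{j\gamma/2}+r,\qquad r\in\mathcal B,\quad r(1)=0,\quad r_l=O(l^{-\alpha-1}).$$
Here we used that these exponents $j\gamma/2$ lie in $(0,1)$, so that $c(j\gamma/2)\neq0$. Powers of $z$ multiply exactly, and (A.3) applies to every product involving $r$. Hence $\mathcal B$ is an algebra.

For $f=w$ we have $d_1=G/c(\gamma/2)$. For $j\ge2$, the coefficients of $w^j$ and $(\sum_id_iz^{i\gamma/2})^j$ differ by $O(l^{-\alpha-1-\eta})$. The remaining assertions follow from (A.1). When $\gamma=1$ we also use that $z$ is a polynomial. ∎

### Kernel estimates

Let $K=L^\delta$, where $0<\delta<1$ will be chosen below. Split $T=S+U$, where $S$ contains the multipoles $l\le K$. The two parts are independent, with covariances $\rho_S$ and $\rho_U$, and $v=\rho_U(1)\asymp K^{-\gamma}$.

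By linearity we may assume $\|b_L\|_{\rm Lip}\le1$. Put
$$k_l=L^{-2}\,l^\alpha\,b_L(l/L)\,\mathbf 1_{\{\varepsilon L<l\le L\}},$$
so that $|k_l|\le L^{\alpha-2}$ and $\|k\|_2\le CL^{\alpha-1}$. Let $\mathbf I$ be the kernel of the identity operator and $\Lambda=\sum_l(1+l)\Pi_l$. For a kernel $B(x,y)$ define the Hilbert–Schmidt norm
$$\|B\|_*=\|\Lambda^{-\alpha/2}B\Lambda^{-\alpha/2}\|_{\rm HS}.$$
For zonal $B$, we have $\|B\|_*^2=\sum_l(2l+1)(1+l)^{-2\alpha}B_l^2$. In particular $\|\mathbf I\|_*<\infty$.

**Lemma 7.** *For each fixed $r\ge1$,*
$$0\le(\rho_U^r)_l\le Cv^{r-1}(1+l)^{-\alpha}.\tag{A.4}$$
*Moreover, $k\rho_U^r=v^rk+m_r\mathbf I+E_r$, where*
$$m_r=\sum_l(2l+1)k_l\,((w+v)^r)_l+O(K^2L^{-1-\eta}),\qquad\|E_r\|_*=O(K^2L^{-1-\eta}).$$

*Proof.* If $f$ and $g$ have nonnegative coefficients, (A.2) gives
$$(fg)_l\le f(1)\sup_{n\ge l/2}g_n+g(1)\sup_{n\ge l/2}f_n.$$
Induction on $r$ yields (A.4).

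Put $g=\rho_U^r=\sum_i\binom ri(-\rho_S)^i\rho^{r-i}$. Each $\rho_S^i$ has degree at most $rK$, nonnegative coefficients, and a bounded value at 1. Also $\rho-\rho_S(1)=w+v$. By Lemma 6(a),
$$g_l=((w+v)^r)_l+O(K^2l^{-\alpha-1-\eta}),\qquad l\ge2rK.\tag{A.5}$$
Take $m_r=(kg)_0=\sum_l(2l+1)k_lg_l$. Its expansion follows from (A.5), and $m_r=O(1)$ by (A.4).

For $n\le\varepsilon L/4$ we have $k_n=0$. By (A.2), (A.5) and Lemma 6(a),
$$(E_r)_n=\sum_l(2l+1)k_l\{(gP_n)_l-g_l\}=O(n^2L^{-2}+K^2L^{-1-\eta}).$$
These degrees contribute to $\|E_r\|_*^2$ at most
$$C\big(L^{-4}\log L+L^{-2-2\gamma}+K^4L^{-2-2\eta}\big).$$

For degrees above $\varepsilon L/4$, the term $m_r\mathbf I$ contributes $O(L^{-2-2\gamma})$. The sequence $k_l/L^{\alpha-2}$ is bounded, and it has increments $O(1/L)$ apart from two jumps. Using (A.2) for $n\le L$ and $|P_n|\le1$ for $n>L$, we get
$$\|kP_n-k\|_2\le CL^{\alpha-1}\min(1,n/L)^{1/2}\le CL^{\alpha-1}(n/L)^\eta.\tag{A.6}$$
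Since $\eta<\gamma$, it follows from (A.4) that
$$\|kg-v^rk\|_2\le\sum_n(2n+1)g_n\|kP_n-k\|_2\le CL^{\alpha-1-\eta}.$$
On these degrees the weight $(1+l)^{-\alpha}$ is $O(L^{-\alpha})$, which completes the proof. ∎

Colons denote Wick products in $U$; see [10] for the standard facts on Wiener chaos used below. For multi-indices $\mu,\nu$, put
$$I_{\mu\nu}(B)=\iint B(x,y)\,{:}U(x)^\mu U(y)^\nu{:}\,dx\,dy.$$
The kernel $B$ may depend on $S$ and may include a measure on the diagonal.

**Lemma 8.** *For fixed $\mu,\nu$,*
$$\mathbb E\{I_{\mu\nu}(B)^2\mid S\}\le Cv^{(|\mu|-1)_++(|\nu|-1)_+}\|B\|_*^2.$$

*Proof.* Given $S$, the variable $I_{\mu\nu}(B)$ is a multiple Wiener integral of order $|\mu|+|\nu|$. Symmetrizing its integrand does not increase the norm. So its second moment is at most
$$(|\mu|+|\nu|)!\int B(x,y)B(x',y')\,\rho_U(x\cdot x')^{|\mu|}\rho_U(y\cdot y')^{|\nu|}.$$
By (A.4), the operator with kernel $\rho_U^q$ is bounded above by $Cv^{q-1}\Lambda^{-\alpha}$ for $q\ge1$. For $q=0$ it is $\Pi_0\le\Lambda^{-\alpha}$. ∎

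### Proof of Theorem 1

Since $T$ is bounded almost surely, it is enough to consider compactly supported $F$. We may also assume that $L$ is large. We first treat $M=1$, $\psi_1=1$.

Put $d=\lceil\alpha/2\rceil$, and choose $\delta$ with $(2d+6)\delta\le\eta/2$. Then choose an integer $J$ so large that $v^{(J+1-J_0)/2}=O(L^{-\alpha-2})$. Constants may depend on $J$, but the powers of $K$ below do not. We call a term *negligible* if its mean absolute value is $o(1/L)$, uniformly in $b_L$.

*Step 1: reduction to a polynomial in $U$.* Let
$$X^\circ=\sum_{|\mu|\le J}\partial_u^\mu F(x,S)\frac{U^\mu}{\mu!}=\sum_{|\mu|\le J}\sigma_\mu(x)\frac{{:}U^\mu{:}}{\mu!},$$
and let $X_\lambda=\partial_U^\lambda X^\circ$. Each $\sigma_\mu$ equals $\partial_u^\mu F(x,S)$ plus a combination of higher derivatives with coefficients $O(v)$.

The $\sigma_\mu$ are bounded. Derivatives of $S$ of order $j$ have $L^q(\Pr)$ norms $O(K^j)$ for every finite $q$. Hence $\|\sigma_\mu\|_{H^j}$ has $L^q(\Pr)$ norms $O(K^j)$. By Sobolev embedding, $\|\sigma_\mu\|_{C^d}$ has $L^q(\Pr)$ norms $O(K^{d+2})$.

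Taylor's formula gives
$$|X_\lambda-\partial_u^\lambda F(x,T)|\le C|U|^{J+1-|\lambda|}.\tag{A.7}$$
The operator $k$ has norm at most $L^{\alpha-2}$. So, up to a negligible term,
$$\sum_l(2l+1)k_l\widehat C_l=\iint k(x\cdot y)X^\circ(x)X^\circ(y)\,dx\,dy.$$

*Step 2: the product formula.* Let $\diamond$ be the Wick product in $U$, with the $\sigma_\mu$ treated as constants. Then
$$X^\circ(x)X^\circ(y)=\sum_{r=0}^J\rho_U(x\cdot y)^rD_r(x,y),\qquad D_r(x,y)=\sum_{|\lambda|=r}\frac{X_\lambda(x)\diamond X_\lambda(y)}{\lambda!}.$$
Insert Lemma 7, with $m_0=0$ and $E_0=0$. The quadratic form becomes
$$\sum_rm_r\int D_r(x,x)\,dx+\sum_rv^r\iint kD_r+\sum_r\iint E_rD_r.\tag{A.8}$$

Multiplication by a $C^d$ function is bounded on $H^{-\alpha/2}$. Therefore
$$\|\sigma(x)B(x,y)\sigma'(y)\|_*\le C\|\sigma\|_{C^d}\|\sigma'\|_{C^d}\|B\|_*.\tag{A.9}$$
By Lemmas 7 and 8, the last sum in (A.8) has mean absolute value $O(K^{2d+6}L^{-1-\eta})$. It is thus negligible.

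*Step 3: the random spectrum.* Apply the product formula to each $X_\lambda$ on the diagonal, where $\rho_U=v$. The binomial theorem gives the following polynomial identity in an indeterminate $\omega$:
$$\sum_r(\omega+v)^rD_r(x,x)=\sum_j\omega^j\sum_{|\lambda|=j}\frac{X_\lambda(x)^2}{\lambda!}.$$
By Lemma 7, the first sum in (A.8) therefore equals, up to a negligible term,
$$\sum_{j=1}^J\Big\{\sum_l(2l+1)k_l(w^j)_l\Big\}\sum_{|\lambda|=j}\frac{\langle X_\lambda^2\rangle}{\lambda!}.$$
By Lemma 6, the expression in braces is bounded, and it is $O(L^{-1-\eta})$ for $j>J_0$. By (A.7), the whole sum equals $\sum_l(2l+1)k_l\overline C_l$ up to a negligible term.

*Step 4: the fluctuation.* The middle sum in (A.8) is
$$\sum_{\lambda,\mu,\nu}\frac{v^{|\lambda|}}{\lambda!\,\mu!\,\nu!}\,I_{\mu\nu}(\sigma_{\lambda+\mu}\,k\,\sigma_{\lambda+\nu}).$$
For any of the coefficients $\sigma$, let $\sigma^\flat$ be its projection on degrees at most $\varepsilon L/2$. By Step 1, all moments of $\|\sigma-\sigma^\flat\|_{C^d}$ decay faster than any power of $L$. The operator $k$ annihilates $\sigma^\flat$, so the terms with $\mu=0$ or $\nu=0$ are negligible.

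The operator $\sigma^\flat k\sigma'^\flat$ involves only degrees at least $\varepsilon L/2$. Together with (A.9), this gives
$$\|\sigma k\sigma'\|_*\le CL^{-\alpha}\|k\|_2\|\sigma\|_\infty\|\sigma'\|_\infty+\epsilon_L\le\frac CL\|\sigma\|_\infty\|\sigma'\|_\infty+\epsilon_L,\tag{A.10}$$
where the moments of $\epsilon_L$ decay faster than any power of $L$.

By Lemma 8, each remaining term has mean absolute value $O(v^{|\lambda|+(|\mu|+|\nu|-2)/2}/L)$. Hence, up to a negligible term, $Q_L(X)$ equals
$$N_L(\sigma)=\sum_{i,j=1}^pI_{e_ie_j}(\sigma_{e_i}k\,\sigma_{e_j}),$$
where the $e_i$ are the unit multi-indices. Since $\mathbb E|N_L(\sigma)|\le C/L$, part (b) is proved.

*Step 5: the limit law.* As $L\to\infty$, $\sigma_{e_i}\to\partial_{u_i}F(\cdot,T)$ uniformly, almost surely. This limit can be approximated uniformly, in probability, by a spherical polynomial $\chi_i$ of fixed degree whose coefficients depend on finitely many multipoles of $T$. By Lemma 8 and (A.10), the conditional standard deviation of $L\{N_L(\sigma)-N_L(\chi)\}$ is at most
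$$C\max_i\|\sigma_{e_i}-\chi_i\|_\infty\,\max_i(1+\|\chi_i\|_\infty)+o_p(1).$$
It is therefore enough to find the limit of $LN_L(\chi)$.

Condition on any fixed finite set of multipoles of $T$ that determines $\chi$. For large $L$, $N_L(\chi)$ is then a centred Gaussian quadratic form. Its operator has blocks
$$\mathcal K_{ij}=R^{1/2}\chi_i\,k\,\chi_jR^{1/2},$$
where $R$ is the covariance operator of a component of $U$ and all products are operator products. Its operator norm is $O(L^{-2})$.

Multiplication by $\chi_i$ changes degrees by a bounded amount. On degrees of order $L$, consecutive values of $\rho_l^{1/2}$ have ratio $1+O(1/L)$. The sequence $k_l/L^{\alpha-2}$ has increments $O(1/L)$ apart from two jumps. Commuting the factors therefore gives
$$\|\mathcal K_{ij}-\chi_i\chi_j\,kR\|_{\rm HS}=O(L^{-3/2}).$$
Since $kR$ is zonal,
$$\|\chi_i\chi_j\,kR\|_{\rm HS}^2=\langle\chi_i^2\chi_j^2\rangle\sum_l(2l+1)k_l^2\rho_l^2$$
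for large $L$. The conditional variance of $LN_L(\chi)$ thus converges to $2G^2\langle|\chi|^4\rangle\|b\|_\varepsilon^2$. The operator norm of $L\mathcal K$ tends to zero, so the conditional law is asymptotically Gaussian. The conditioning set can be enlarged arbitrarily, so the convergence is stable. Letting $\chi$ approach $\nabla_uF(\cdot,T)$ proves (a) for $X$.

For $\sum_mc_mQ_L(\psi_mX)$, apply Steps 1–4 to each $\psi_mF$ and add the resulting quadratic forms. In Step 5, $\chi_i\chi_j$ is replaced by an approximation of $\varphi\,\partial_{u_i}F\,\partial_{u_j}F$. The sum of the squares of these functions is $\varphi^2s^2$, which gives the stated variance. ∎

### Proof of Theorem 4

We first construct centred isotropic Gaussian fields with spectra $C_l(h)$ for which $\delta_l=\log\{C_l(h)/C_l(0)\}$ satisfies
$$\max_{l\le L}|\delta_l|\to0,\qquad\sum_{l=1}^L(2l+1)\Big\{\delta_l+\frac hL\,b^*(l/L)\Big\}^2\to0.\tag{A.11}$$
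Here $b^*$ is the function in (5.3), and $C_l(0)$ will not depend on $L$.

If $\alpha\ge3$, then $b^*=\log t+1/2$. We take $C_0(h)=1$ and $C_l(h)=(Le^{-1/2})^{h/L}\,l^{-\alpha-h/L}$ for $l\ge1$. These Gaussian fields are already of the required form.

Now let $\alpha<3$. Put $n=\lceil1/\gamma\rceil$, $\gamma_h=\gamma+h/L$ and $\rho^{(h)}=1-z^{\gamma_h/2}$. By (A.1), $\rho^{(h)}$ has positive coefficients and satisfies Condition 2 with index $\alpha+h/L$.

For positive $q_1,\dots,q_n$, the covariance $\sum_jq_j(\rho^{(h)})^j$ has coefficients
$$C_l(h)=\sum_{i=1}^n\beta_i(h)\,u_l(i\gamma_h/2)\quad(l\ge1),\qquad\beta_i(h)=(-1)^ic(i\gamma_h/2)\sum_j\binom jiq_j.$$
Because $0<i\gamma_h/2<1$, the map from $q$ to $\beta$ is invertible. Let $\beta_i$ be the values at $h=0$ and $q_j=1$. Then $\beta_1>0$.

Write $b^*(t)=\log t-\sum_{i=0}^{n-1}d_it^{-i\gamma}$, and choose
$$\beta_1(h)=\beta_1\Big\{1+\frac{h(\log L+d_0)}L\Big\},\qquad\beta_{i+1}(h)=\beta_{i+1}+h\beta_1d_iL^{i\gamma-1}\quad(1\le i<n).$$
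These changes tend to zero, so the corresponding $q_j$ tend to 1. In particular $\delta_0\to0$, and $C_l(h)\ge q_1\rho^{(h)}_l\ge C^{-1}l^{-\alpha}$ for $1\le l\le L$.

We have $\partial_\beta\log u_l(\beta)=-2\log l+O(1/l)$. With $t=l/L$, differentiation therefore gives
$$L\,\partial_h\log C_l(h)=-b^*(t)+O\big(l^{-\gamma}\log L\big)+O\big(\{l^{-\gamma}+o(1)\}\{|\log t|+t^{-(n-1)\gamma}\}\big),$$
uniformly for bounded $h$. Since $(n-1)\gamma<1$, this implies (A.11).

In the Gaussian family, the variables $(2l+1)\widehat C_l/C_l(0)$ are independent $\chi^2_{2l+1}$ under $h=0$. By (A.11) and (5.3), the log-likelihood ratio is
$$h\Delta_L-\frac{h^2}{2V(\alpha)}+o_p(1),\qquad\Delta_L=-\frac1{2L}\sum_{l=1}^L(2l+1)\,b^*(l/L)\Big(\frac{\widehat C_l}{C_l(0)}-1\Big).$$
The Lindeberg theorem gives $\Delta_L\to_d\mathcal N(0,1/V(\alpha))$.

For $\alpha<3$ we must still return to polynomial models. Let $T_{j,i}$ be independent Gaussian fields with covariance $\rho^{(h)}$, let $H_j$ be the Hermite polynomials, and put
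$$X_{L,h}=\sum_{j=1}^n\Big(\frac{q_j}{N\,j!}\Big)^{1/2}\sum_{i=1}^NH_j(T_{j,i}).$$
This field has spectrum $C_l(h)$. Fix $L$ and $h$, and consider its harmonic coefficients up to degree $L$. The part with $j=1$ is a nondegenerate Gaussian vector whose law does not depend on $N$. The remaining part is independent of it and converges in law to a Gaussian vector as $N\to\infty$.

Convolution with a fixed density turns weak convergence into convergence in total variation. We may therefore choose $N=N(L,h)$ so that the observed law is within $1/L$ of the Gaussian one in total variation. This proves convergence of the experiments. The inequality in (a) is then the Hájek–Le Cam local asymptotic minimax theorem [18].

For (b), it suffices to work in the Gaussian family. At $h=0$ the field satisfies Conditions 1 and 3 with $F(x,u)=u$, $s=1$ and $\overline C_l=C_l(0)$. Theorem 1(a), applied with $\varphi=\sum_m\psi_m^2-1=0$, gives
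$$\sum_mQ_L(\psi_mX)=Q_L(X)+o_p(1/L).$$
The proof of Theorem 3 then shows that
$$L(\widetilde\alpha_L-\alpha)=-\frac1{L\|b_\alpha\|_\varepsilon^2}\sum_{\varepsilon L<l\le L}(2l+1)\,b_\alpha(l/L)\Big(\frac{\widehat C_l}{C_l(0)}-1\Big)+o_p(1).$$
This is jointly asymptotically Gaussian with $\Delta_L$. The limiting covariance is
$$\|b_\alpha\|_\varepsilon^{-2}\int_\varepsilon^1b_\alpha(t)\,b^*(t)\,2t\,dt=1,$$
because $b^*-b_\alpha\in\mathcal N_\alpha$. Le Cam's third lemma yields (b). ∎
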